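\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\KO}{\widetilde{KO}}

\begin{document}
\title{The local homotopy types of $G_2$-gauge groups via the Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Kameko's $2$-local classification of $G_2$-gauge groups over $S^4$. The proof works at every prime, and shows that the classification in the literature is incorrect at the prime $3$: the complete local invariant is $(k,504)$, not $(k,168)$.
\end{abstract}
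\maketitle

\section{Introduction}\label{sec:1}

Fix a simply-connected simple compact Lie group $G$. Principal $G$-bundles over $S^4$ correspond to integers $k\in\pi_4(BG)\cong\Z$. We write $\GG_k$ for the gauge group of the $k$-th bundle, that is, its group of automorphisms covering the identity of $S^4$. The problem of deciding when two of these groups are homotopy equivalent goes back to Kono \cite{Kono}, who found that for $G=SU(2)$ the homotopy type of $\GG_k$ determines, and is determined by, the greatest common divisor $(k,12)$.

In rank $2$, the corresponding invariant is $(k,24)$ for $SU(3)$, by Hamanaka and Kono \cite{HK}. It is $(k,40)$ for $Sp(2)$, up to $p$-local equivalence $\simeq_{(p)}$ at all primes, by Theriault \cite{Theriault}. For $G_2$, Kishimoto, Theriault and Tsutaya \cite{KTT} stated that equality of $(k,84)$ is necessary for such equivalences and that equality of $(k,168)$ is sufficient. Kameko \cite{Kameko} settled the remaining factor of $2$; see also Phuc's note \cite{Phuc}. Taking the odd-primary results from \cite{KTT}, he concluded in \cite[Theorem 1.1]{Kameko} that $\GG_k\simeq_{(p)}\GG_l$ for all $p$ exactly when $(k,168)=(l,168)$.

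We give a much shorter argument, which treats all primes together. It confirms Kameko's result at $2$, but it also shows that \emph{\cite[Theorem 1.1]{Kameko} is false as stated}, because $\GG_{168}\not\simeq_{(3)}\GG_0$. The correct statement is the following. From now on, $G=G_2$.

\begin{theorem}\label{theorem:1.1}
The $G_2$-gauge groups $\GG_k$ and $\GG_l$ over $S^4$ are $p$-locally homotopy equivalent for every prime $p$ if and only if $(k,504)=(l,504)$.
\end{theorem}

Since $504=8\cdot9\cdot7$, the theorem follows from its prime-by-prime version.

\begin{proposition}\label{proposition:1.2}
For all integers $k$ and $l$, the following hold.
\begin{itemize}
\item[{\rm (1)}] $\GG_k\simeq_{(2)}\GG_l$ if and only if $(k,8)=(l,8)$.
\item[{\rm (2)}] $\GG_k\simeq_{(3)}\GG_l$ if and only if $(k,9)=(l,9)$.
\item[{\rm (3)}] $\GG_k\simeq_{(7)}\GG_l$ if and only if $(k,7)=(l,7)$.
\item[{\rm (4)}] $\GG_k\simeq_{(p)}\GG_0\simeq G\times\Omega^4G$ for every other prime $p$.
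\end{itemize}
\end{proposition}

Parts (1), (3) and (4) agree with \cite[Proposition 1.2]{Kameko}, and the ``only if'' half of (1) is the new result of that paper. Thus we recover the whole ``only if'' half of \cite[Theorem 1.1]{Kameko}, and its ``if'' half at every prime except $3$. Part (2) contradicts the $3$-local classification by $(k,3)$, which is quoted from \cite{KTT} in \cite{Kameko} and in \cite[Theorem 1.1]{HKST}. We have not traced the step of \cite{KTT} at which the discrepancy arises. No result of \cite{KTT} or \cite{Kameko} is assumed below.

We start from the standard description of $\GG_k$. By Gottlieb \cite{Gottlieb}, we have $\GG_k\simeq\Omega\Map(S^4,BG)_k$, where the subscript indicates the component of $k$. Evaluation at the base point of $S^4$ therefore gives a homotopy fiber sequence
\begin{equation}\label{eq:fib}
\GG_k\xrightarrow{\ h_k\ }G\xrightarrow{\ \partial_k\ }\Omega_0^3G.
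\end{equation}
Let $i_3$ generate $\pi_3(G)$, and let $\gamma=\langle i_3,1\rangle\in[\Sigma^3G,G]$ be its Samelson product with the identity of $G$. By Lang \cite{Lang}, $\partial_k$ is adjoint to $\langle ki_3,1\rangle=k\gamma$.

Up to homotopy, $G$ is a complex $S^3\cup e^5\cup e^6\cup e^8\cup e^9\cup e^{11}\cup e^{14}$. Let $j_n\colon X_n\to G$ be the inclusion of the $n$-skeleton, so that $X_{14}=G$, and put $\gamma_n=\gamma\circ\Sigma^3j_n$. Our main computation is the following.

\begin{proposition}\label{proposition:1.3}
The orders of $\gamma_3$, $\gamma_5$, $\gamma_6$ and $\gamma_{14}=\gamma$ are $3$, $6$, $12$ and $504$, respectively.
\end{proposition}

In particular, the order $168$ in \cite[Theorem 1.4]{Kameko} should read $504$. The key point is the lower bound for $\gamma$. If $k\gamma=0$, then the $7$-dimensional representation of $G$ yields a real vector bundle on the $20$-manifold $S^4\times S^1\times S^1\times G$ whose Chern character integrates to $\pm2k/504$, and this number has to be even. This one evaluation replaces the compositions in $\pi_*(S^6)$, the relative Samelson products and the spectral sequence used in \cite{Kameko}. Proposition~\ref{proposition:1.2} then follows because the homotopy type of $\GG_k$ detects which skeleta lift through $h_k$.

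Several ideas come from earlier work. The upper bound uses the factorization of $3\gamma$ through $G_2/SU(2)$ and the splitting of a suspension of that space, both due to \cite{KTT} and recalled in \cite[Section 1]{Kameko}; we include proofs. The ``if'' direction is Theriault's argument \cite{Theriault}. The Chern character was used to bound Samelson products in \cite{HK}, and to obstruct maps on $S^4\times\mathbb{H}P^n$ by Tsukuda \cite{Tsukuda} and Tsutaya \cite{Tsutaya}. Transporting a lift along a hypothetical equivalence is the method of \cite[Section 6]{Kameko}; compare also \cite{KKT}.

We do not distinguish maps from their homotopy classes, and $P^{n}(2)$ denotes the Moore space $S^{n-1}\cup_2e^{n}$. For a real vector bundle $E$, we write $\ch(E)$ for the Chern character of $E\otimes\mathbb{C}$. The suspension isomorphism in cohomology is denoted by $\sigma$.

Section~\ref{sec:2} obtains the upper bounds in Proposition~\ref{proposition:1.3} from the homotopy groups of $G$. Section~\ref{sec:3} obtains the lower bounds, assuming a statement on characteristic classes, Proposition~\ref{proposition:3.1}, which is verified in Section~\ref{sec:4}. Section~\ref{sec:5} deduces Proposition~\ref{proposition:1.2}.

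\section{Homotopy groups}\label{sec:2}

From Mimura's tables \cite{Mimura} we need only
\begin{gather*}
\pi_2(G)=\pi_4(G)=\pi_{10}(G)=0,\\
\pi_6(G)\cong\Z/3,\qquad\pi_8(G)\cong\Z/2,\qquad\pi_{14}(G)\cong\Z/168\oplus\Z/2.
\end{gather*}
By Borel \cite{Borel}, $H^*(G;\Z_{(p)})$ is an exterior algebra on generators of degrees $3$ and $11$ when $p$ is odd, and
\begin{equation}\label{eq:mod2}
H^*(G;\Z/2)=\Z/2[x_3,x_5]/(x_3^4,x_5^2),\qquad x_5=\Sq^2x_3.
\end{equation}
Hence $G$ is rationally $S^3\times S^{11}$, and $\pi_r(G)$ is finite for $r\ne3,11$. Since $\Sq^1x_5=x_3^2$, we also see that
\[
X_5=S^3\cup_\eta e^5,\qquad X_6/X_3=P^6(2).
\]

The group $[P^9(2),G]$ is an extension of the kernel of $2$ on $\pi_8(G)$ by the cokernel of $2$ on $\pi_9(G)$. Therefore
\begin{equation}\label{eq:moore}
4\cdot[P^9(2),G]=0.
\end{equation}

\begin{proposition}\label{proposition:2.1}
We have $3\gamma_3=0$, $6\gamma_5=0$ and $12\gamma_6=0$.
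\end{proposition}

\begin{proof}
The class $\gamma_3$ lies in $\pi_6(G)\cong\Z/3$. So $3\gamma_5$ factors through $\Sigma^3(X_5/X_3)=S^8$, and $3\gamma_6$ factors through $\Sigma^3(X_6/X_3)=P^9(2)$. Now use $\pi_8(G)\cong\Z/2$ and \eqref{eq:moore}.
\end{proof}

\begin{proposition}\label{proposition:2.2}
We have $504\gamma=0$.
\end{proposition}

\begin{proof}
View $G$ as the automorphism group of the octonions $\mathbb{O}=\mathbb{H}\oplus\mathbb{H}\ell$. Pairs $(q_1,q_2)$ of unit quaternions act by the automorphisms
\[
v+w\ell\longmapsto q_1v\bar q_1+(q_2w\bar q_1)\ell;
\]
see \cite[Chapter IV]{HL}. This gives homomorphisms $\iota_1,\iota_2\colon S^3\to G$ with commuting images. The image of $\iota_2$ is the pointwise stabilizer of $\mathbb{H}$, and $V=G/\iota_2(S^3)$ is the Stiefel manifold of orthonormal pairs in $\operatorname{Im}\mathbb{O}=\mathbb{R}^7$. It has the homotopy type of a complex $P^6(2)\cup e^{11}$. In particular, $\iota_2=\pm i_3$.

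The nonzero weights of $\iota_1$ on $\mathbb{R}^7\otimes\mathbb{C}$ are $\pm2t,\pm t,\pm t$, and those of $\iota_2$ are $\pm t,\pm t$, where $t$ generates the weight lattice of $S^3$. The degree $4$ part of the Chern character of this representation thus pulls back to $6t^2$ and $2t^2$, respectively. Hence $\iota_1=\pm3i_3$. The commutator $\iota_1(q)g\iota_1(q)^{-1}g^{-1}$ depends only on $q$ and the coset $g\,\iota_2(S^3)$. It follows that $\pm3\gamma=\langle\iota_1,1\rangle$ lies in the image of the homomorphism $[\Sigma^3V,G]\to[\Sigma^3G,G]$.

Now $V\subset\mathbb{R}^{14}$ is a regular level set of three functions, so its normal bundle is trivial. The Pontryagin--Thom map $S^{14}\to\Sigma^3V$ is an isomorphism on $H_{14}$. Together with the inclusion of $P^9(2)$, it gives a homotopy equivalence $P^9(2)\vee S^{14}\simeq\Sigma^3V$. Thus
\[
[\Sigma^3V,G]\cong[P^9(2),G]\oplus\pi_{14}(G).
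\]
This group is annihilated by $168$, and so $168\cdot3\gamma=0$.
\end{proof}

\section{Proof of Proposition~\ref{proposition:1.3}}\label{sec:3}

Let $\lambda$ be the real vector bundle over $BG$ associated with the representation $\mathbb{R}^7$. Let $\epsilon\colon\Sigma G\to BG$ be the adjoint of the equivalence $G\simeq\Omega BG$. The proof of the next proposition is postponed to Section~\ref{sec:4}.

\begin{proposition}\label{proposition:3.1}
There are classes $y\in H^4(BG;\Q)$ and $z\in H^{12}(BG;\Q)$ with the following properties.
\begin{itemize}
\item[{\rm (1)}] The class $y$ is the image of a generator of $H^4(BG;\Z)$.
\item[{\rm (2)}] Modulo multiples of $y^3$ and terms of degree at least $20$,
\[
\ch(\lambda)=7+2y+\frac{y^2}{6}+\frac{z}{120}+\frac{yz}{2520}.
\]
\item[{\rm (3)}] Define $a\in H^3(G;\Q)$ and $b\in H^{11}(G;\Q)$ by $\epsilon^*y=\sigma a$ and $\epsilon^*z=\sigma b$. Then $\int_Gab=\pm2$.
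\end{itemize}
\end{proposition}

Products vanish in a suspension, so (2) gives
\begin{equation}\label{eq:beta}
\ch(\epsilon^*\lambda)=7+\sigma\Bigl(2a+\frac{b}{120}\Bigr).
\end{equation}
By (1), there is a generator $u$ of $H^4(S^4;\Z)$ such that the map $k\colon S^4\to BG$ pulls $y$ back to $ku$. We keep the names $a$ and $b$ for the restrictions of these classes to $X_n$.

\begin{proposition}\label{proposition:3.2}
Let $n\in\{3,5,6,14\}$. If $k\gamma_n=0$, then there is a real vector bundle $E$ over $S^4\times\Sigma X_n$ with
\[
\ch(E)=7+2ku+\sigma\Bigl(2a+\frac{b}{120}\Bigr)+ku\cdot\sigma\Bigl(\frac{a}{3}+\frac{b}{2520}\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:fib}, $j_n$ lifts to a map $X_n\to\Omega\Map(S^4,BG)_k$. Its adjoint is a map $F\colon S^4\times\Sigma X_n\to BG$ that restricts to $k$ on $S^4$ and to $\epsilon\circ\Sigma j_n$ on $\Sigma X_n$. Because $H^7(X_n;\Q)=0$, rational classes of degrees $4$ and $12$ on the product are determined by their restrictions to the two factors. Hence
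\[
F^*y=ku+\sigma a,\qquad F^*z=\sigma b.
\]
It follows that $F^*(y^2)=2ku\cdot\sigma a$, $F^*(y^3)=0$ and $F^*(yz)=ku\cdot\sigma b$. The product has dimension at most $19$, so $E=F^*\lambda$ has the stated Chern character by Proposition~\ref{proposition:3.1} (2).
\end{proof}

We use the integrality theorem of Atiyah and Hirzebruch \cite{AH} in the case where the $\hat A$-class is $1$.

\begin{theorem}[\cite{AH}]\label{theorem:3.3}
Let $M$ be a closed, oriented, stably parallelizable smooth manifold of even dimension. Then $\int_M\ch(x)$ is an integer for every $x\in K(M)$. This integer is even if $\dim M\equiv4\pmod 8$ and $x$ is the complexification of a real vector bundle.
\end{theorem}

\begin{proposition}\label{proposition:3.4}
If $k\gamma=0$, then $504$ divides $k$.
\end{proposition}

\begin{proof}
Let $M=S^4\times S^1\times S^1\times G$, a stably parallelizable manifold of dimension $20$. Let $w_1$ and $w_2$ be the integral generators of $H^1$ of the two circles. The collapse $S^1\times G\to\Sigma G$ for the first circle gives a map $M\to S^4\times\Sigma G$, along which we pull the bundle $E$ of Proposition~\ref{proposition:3.2} back to $E_1$. The collapse for the second circle gives a map $M\to\Sigma G$, along which we pull $\epsilon^*\lambda$ back to $E_2$.

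A term of top degree in $\ch(E_1\otimes E_2)=\ch(E_1)\ch(E_2)$ must contain each of $u$, $w_1$ and $w_2$. By Proposition~\ref{proposition:3.2} and \eqref{eq:beta}, the top-degree part is therefore
\[
ku\,w_1\Bigl(\frac a3+\frac b{2520}\Bigr)\,w_2\Bigl(2a+\frac b{120}\Bigr).
\]
Since $a^2=b^2=0$ and $ba=-ab$, we have
\begin{equation}\label{eq:504}
\Bigl(\frac a3+\frac b{2520}\Bigr)\Bigl(2a+\frac b{120}\Bigr)
=\Bigl(\frac1{360}-\frac1{1260}\Bigr)ab=\frac{7-2}{2520}\,ab=\frac{ab}{504}.
\end{equation}
So $\int_M\ch(E_1\otimes E_2)=\pm2k/504$ by Proposition~\ref{proposition:3.1} (3). By Theorem~\ref{theorem:3.3}, this is an even integer.
\end{proof}

\begin{remark}
The factor $9$, which is the point of disagreement with the literature, depends on the minus sign in \eqref{eq:504}. Proposition~\ref{proposition:2.2} gives an independent check of that sign. A plus sign would produce $1/280$, and would force $5$ to divide the order of $\gamma$.
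\end{remark}

\begin{proposition}\label{proposition:3.6}
If $k\gamma_n=0$ for $n=3$, $5$ or $6$, then $k$ is divisible by $3$, $6$ or $12$, respectively.
\end{proposition}

\begin{proof}
Take $E$ as in Proposition~\ref{proposition:3.2}. Let $\xi$ be the component of $E-7$ in the summand $\KO(\Sigma^5X_n)$ of $\KO(S^4\times\Sigma X_n)$. Its Chern character is $(k/3)\,u\cdot\sigma a$. By Proposition~\ref{proposition:3.1} (1), $u\cdot\sigma a$ restricts to an integral generator on the bottom cell $S^8=\Sigma^5X_3$. The Chern character of a generator $\zeta$ of $\KO(S^8)\cong\Z$ is also an integral generator. Hence $\xi$ restricts to $m\zeta$ for an integer $m$ with $k=\pm3m$. This settles $n=3$.

For $n=5$, the class $m\zeta$ extends over $S^8\cup_\eta e^{10}$. Since $\eta^*\zeta$ is the nonzero element of $\KO(S^9)\cong\Z/2$, the integer $m$ is even.

For $n=6$, consider the cofiber sequence
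\[
P^{10}(2)=\Sigma^4(X_6/X_3)\xrightarrow{\ \delta\ }S^8\longrightarrow\Sigma^5X_6,
\]
in which $\delta$ restricts to $\eta$ on $S^9$. By Bott periodicity and \cite[Theorem 7.4]{Adams},
\[
\KO(P^{10}(2))\cong\KO(\mathbb{R}P^2)\cong\Z/4.
\]
The class $\delta^*\zeta$ is nonzero in $\KO(S^9)\cong\Z/2$, so it is not divisible by $2$ and has order $4$. As $m\,\delta^*\zeta=0$, we conclude that $4$ divides $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.3}]
The upper bounds in Propositions~\ref{proposition:2.1} and \ref{proposition:2.2} coincide with the lower bounds in Propositions~\ref{proposition:3.6} and \ref{proposition:3.4}.
\end{proof}

\section{Proof of Proposition~\ref{proposition:3.1}}\label{sec:4}

A maximal torus $T$ of the subgroup $SU(3)\subset G$ is also maximal in $G$. Write
\[
H^*(BT;\Q)=\Q[t_1,t_2,t_3]/(t_1+t_2+t_3),
\]
where the $t_i$ are the weights of the standard representation of $SU(3)$. The Weyl group of $G$ is generated by the permutations of the $t_i$ and by $-1$. Hence $H^*(BG;\Q)=\Q[y,z]$, where
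\[
y=\tfrac12(t_1^2+t_2^2+t_3^2)=-(t_1t_2+t_2t_3+t_3t_1),\qquad z=(t_1t_2t_3)^2.
\]

\begin{proof}[Proof of {\rm (1)}]
Since $G/SU(3)=S^6$, the restriction $H^4(BG;\Z)\to H^4(BSU(3);\Z)$ is an isomorphism. The class $y$ restricts to $-c_2$, which is a generator.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
The Chern roots of $\lambda\otimes\mathbb{C}$ are $0,\pm t_1,\pm t_2,\pm t_3$. Put $s_m=t_1^m+t_2^m+t_3^m$ and $c=t_1t_2t_3$. Each $t_i$ satisfies $t^3=yt+c$, so $s_m=ys_{m-2}+cs_{m-3}$. Starting from $s_0=3$, $s_1=0$ and $s_2=2y$, we get
\[
s_3=3c,\quad s_4=2y^2,\quad s_5=5yc,\quad s_6=2y^3+3z,\quad s_8=2y^4+8yz.
\]
Therefore
\begin{equation}\label{eq:ch}
\ch(\lambda)=7+\sum_{m\ge1}\frac{2s_{2m}}{(2m)!}
=7+2y+\frac{y^2}6+\frac{2y^3+3z}{360}+\frac{2y^4+8yz}{20160}+\cdots,
\end{equation}
which gives (2).
\end{proof}

For a complex representation $\rho$ of $G$, let $\beta(\rho)\in K^{-1}(G)=\widetilde K(\Sigma G)$ be the reduced class of the pullback along $\epsilon$ of the associated bundle. Hodgkin's theorem \cite{Hodgkin} (see also \cite{Atiyah}) says that $K^*(G)$ is the exterior algebra over $\Z$ on the classes $\beta(\rho)$ of the fundamental representations. For $G_2$, these are the complexifications $\rho_1$ of $\mathbb{R}^7$ and $\rho_2$ of the adjoint representation.

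\begin{proof}[Proof of {\rm (3)}]
The weights of $\rho_2$ are those of $\rho_1$ together with
\[
0,\quad\pm(t_2-t_3),\quad\pm(t_3-t_1),\quad\pm(t_1-t_2).
\]
The three differences sum to zero. Substituting them for $t_1,t_2,t_3$ turns $y$ into $3y$, and turns $z$ into the discriminant $4y^3-27z$ of $t^3-yt-c$. So these seven weights contribute \eqref{eq:ch} with this substitution. Since $\epsilon^*$ kills decomposable classes, we obtain
\[
\ch\beta(\rho_1)=2a+\frac b{120},\qquad\ch\beta(\rho_2)=8a-\frac{26b}{120}.
\]
The product of these two classes is $-\frac{52+8}{120}ab=-\frac12ab$.

By Theorem~\ref{theorem:3.3}, $x\mapsto\int_G\ch(x)$ defines a homomorphism $\widetilde K(G)\to\Z$. It is onto, as one sees by pulling back a generator of $\widetilde K(S^{14})$ along a map of degree one. By Hodgkin's theorem, $\widetilde K(G)$ is generated by $\beta(\rho_1)\beta(\rho_2)$. Thus $\frac12\int_Gab=\pm1$.
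\end{proof}

\section{Proof of Proposition~\ref{proposition:1.2}}\label{sec:5}

Fix a prime $p$. Throughout this section, all spaces, maps and groups are localized at $p$. The three spaces in \eqref{eq:fib} are connected H-spaces, since $\pi_4(G)=0$, so the sequence remains a fiber sequence. Moreover, localizing the target localizes the group $[X_n,\Omega_0^3G]$; see \cite{HMR}. Consequently,
\begin{equation}\label{eq:crit}
\partial_k\circ j_n\simeq*\iff\text{the $p$-part of the order of $\gamma_n$ divides $k$}.
\end{equation}
We show that, in the cases we need, this condition depends only on the homotopy type of $\GG_k$.

\begin{proposition}\label{proposition:5.1}
Let $r=3$ or $11$, and suppose that $\GG_k\simeq\GG_l$. If $h_k$ is surjective on $\pi_r$, then both $h_k$ and $h_l$ induce isomorphisms on $\pi_r/\mathrm{Torsion}$.
\end{proposition}

\begin{proof}
As $\pi_{r-1}(G)=0$, the sequence \eqref{eq:fib} yields an exact sequence
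\[
\pi_{r+4}(G)\to\pi_r(\GG_k)\xrightarrow{h_{k*}}\pi_r(G)\to\pi_{r+3}(G)\to\pi_{r-1}(\GG_k)\to0,
\]
in which $\pi_{r+3}(G)$ and $\pi_{r+4}(G)$ are finite. So $h_{k*}$ has finite kernel, and it is onto exactly when $\pi_{r-1}(\GG_k)$ and $\pi_{r+3}(G)$ have the same order. The same holds for $l$, and $\pi_{r-1}(\GG_k)\cong\pi_{r-1}(\GG_l)$. Hence $h_{k*}$ and $h_{l*}$ are both onto with finite kernel.
\end{proof}

\begin{proposition}\label{proposition:5.2}
Let $n\in\{3,14\}$, or let $n\in\{5,6\}$ and $p=2$. If $\GG_k\simeq\GG_l$ and $\partial_k\circ j_n\simeq*$, then $\partial_l\circ j_n\simeq*$.
\end{proposition}

\begin{proof}
Choose a lift $s\colon X_n\to\GG_k$ of $j_n$ and a based homotopy equivalence $\theta\colon\GG_k\to\GG_l$, and put $f=h_l\circ\theta\circ s$. The map $j_n$ is $n$-connected, so $f\simeq j_n\circ g$ for some $g\colon X_n\to X_n$. Since $\partial_l\circ f\simeq*$, it is enough to prove that $g$ is a homotopy equivalence.

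Let $r=3$, or let $r=11$ and $n=14$. Then $j_n=h_k\circ s$ is an isomorphism on $\pi_r$, so Proposition~\ref{proposition:5.1} applies. It shows that $h_k$ and $h_l$, and hence also $s$, $f$ and $g$, are isomorphisms on $\pi_r/\mathrm{Torsion}$. Taking $r=3$, we see that $g$ is an isomorphism on $H_3$. This finishes the case $n=3$.

If $p=2$, then by \eqref{eq:mod2} the ring $H^*(X_n;\Z/2)$ is generated by $x_3$ and $\Sq^2x_3$. So $g^*$ is surjective, and hence bijective, in mod $2$ cohomology.

If $p$ is odd and $n=14$, take $r=11$. We find that $g$ acts on $\pi_{11}(G)\otimes\Q\cong H_{11}(G;\Q)$ by a unit of $\Z_{(p)}$. Thus $g^*$ multiplies both exterior generators of $H^*(G;\Z_{(p)})$ by units, and is bijective.

In either case, $X_n$ is simply-connected and of finite type over $\Z_{(p)}$, so $g$ is a homotopy equivalence by the Whitehead theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.2}]
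Let $N$ be the $p$-part of $504$. We have to show that $\GG_k\simeq\GG_l$ if and only if $(k,N)=(l,N)$.

Suppose that $(k,N)=(l,N)$. Then $l\equiv ck\pmod N$ for an integer $c$ prime to $p$. Since $N\gamma=0$ after localization, $\partial_l$ is homotopic to $\partial_k$ followed by the $c$-th power map of $\Omega_0^3G$. That power map is a homotopy equivalence, so the homotopy fibers $\GG_k$ and $\GG_l$ are equivalent. When $N=1$ this gives (4), because $\GG_0=\Map(S^4,G)\simeq G\times\Omega^4G$.

Conversely, suppose that $\GG_k\simeq\GG_l$, and let $d>1$ be a divisor of $N$. By Proposition~\ref{proposition:1.3}, $d$ is the $p$-part of the order of $\gamma_n$ for the value of $n$ in the following table.
\[
\begin{array}{c|cccccc}
d&2&4&8&3&9&7\\ \hline
n&5&6&14&3&14&14
\end{array}
\]
Proposition~\ref{proposition:5.2} applies to each column. Together with \eqref{eq:crit}, it shows that $d$ divides $k$ if and only if $d$ divides $l$. Therefore $(k,N)=(l,N)$.
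\end{proof}

\end{document}
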